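\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bE}{\mathbf E}
\newcommand{\wt}{\widetilde}
\newcommand{\wtB}{\widetilde{\mathcal B}}
\newcommand{\wtE}{\widetilde{\mathcal E}}
\newcommand{\wtM}{\widetilde{\mathcal M}}
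\newcommand{\wtV}{\widetilde{\mathcal V}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dvol}{d\mathrm{vol}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A single virtual neighborhood for pseudo-holomorphic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Li and Wang constructed a $PSL(2,\C)$-equivariant virtual system for a compact moduli space of pseudo-holomorphic spheres, although this group does not act differentiably on $W^{1,p}$-maps. We give a short proof of their theorem, in the stronger form that one chart suffices. An explicit integral attaches to every map a positive quartic polynomial on $\C^2$. Dividing polynomials by its powers gives equivariant perturbations of the Cauchy--Riemann equation, defined on the whole space of maps and parametrized by a finite dimensional representation of $PSL(2,\C)$. Transversality then follows from the Stone--Weierstrass theorem. We also show that the resulting genus zero Gromov--Witten invariant is well-defined.
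\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of main theorems}

Since the work of Gromov \cite{Gro}, moduli spaces of pseudo-holomorphic curves have been a basic source of symplectic invariants. These spaces are seldom cut out transversally, and virtual methods were developed to integrate over them by Fukaya--Ono \cite{FO}, Li--Tian \cite{LT}, Ruan \cite{Ruan} and Siebert \cite{Sie}, among others. Ruan's proposal was to present the moduli space as the zero set of a section over one finite dimensional orbifold, called a virtual neighborhood. For spheres there is an analytic obstacle, examined in detail by McDuff--Wehrheim \cite{MW}: the reparametrization group acts on Sobolev maps continuously but not differentiably.

Let $(X,\omega)$ be a closed symplectic manifold with a compatible almost complex structure $J$, and let $A\in H_2(X,\Z)$ be non-zero. Put $\Sigma=\C P^1$ and $G=PSL(2,\C)$. Let $\wtB$ be the space of $W^{1,p}$-maps $\Sigma\to X$ in the class $A$. Here $p\geq4$, which includes all the even exponents $p>2$ used in \cite{CLW}. Let $\wtE\to\wtB$ be the bundle with fibers $L^p(\Sigma,\Lambda^{0,1}T^*\Sigma\otimes_\C u^*TX)$, and set
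\[
\wtM=\dbar_J^{-1}(0),\qquad \cB=\wtB/G,\qquad \cM=\wtM/G .
\]
As in \cite{CLW}, we assume throughout that $\cM$ is compact.

The main theorem of Chen, Li and Wang \cite[Theorem D]{CLW} says that $(\wtB,\wtE,\dbar_J)$ can be stabilized equivariantly, so as to give a finite dimensional $G$-equivariant virtual system for $\wtM$ and a virtual orbifold system for $\cM$. Their proof constructs slices and tubular neighborhoods in $\wtB$, then invariant cut-off functions and local obstruction bundles, and patches the local models by the theory of virtual orbifolds \cite{CT}.

We replace these steps by one equation. Fix an embedding $X\subset\R^m$. For $x\in X$, let $\pi_x:\C^m\to(T_xX,J)$ be the complex linear extension of the orthogonal projection $\R^m\to T_xX$. For $z\in\C^2$, let $\xi_z$ be the holomorphic vector field on $\Sigma$ induced by the nilpotent endomorphism $y\mapsto\det(z,y)z$ of $\C^2$. The \emph{weight} of $u\in\wtB$ is the function
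\begin{equation}\label{weight}
\rho_u(z)=\int_\Sigma|\xi_z|^2\,|du|^4\,\dvol ,\qquad z\in\C^2,
\end{equation}
computed with the round metric on $\Sigma$ and the Euclidean metric on $\R^m$. A polynomial on $\C^2$ has \emph{bidegree} $(a,b)$ if it is homogeneous of degree $a$ in $z$ and of degree $b$ in $\bar z$. For $N\geq1$, let $H_N$ be the space of $\C^m$-valued polynomials of bidegree $(2N,2N-2)$. The equation, for $(u,e)\in\wtB\times H_N$, is
\begin{equation}\label{equation}
\dbar_Ju+\lambda^N_u(e)=0,\qquad
\lambda^N_u(e)=\pi_u\!\left(\frac{e(z)\,\overline{\det(z,dz)}}{\rho_u(z)^N}\right).
\end{equation}

\begin{thmA}
Let $N$ be sufficiently large. Let $\wtV$ be the set of solutions of \eqref{equation} at which the linearized equation is surjective. Put $\wt E=\wtV\times H_N$, with the section $\wt\sigma(u,e)=e$.
\begin{enumerate}
\item $\wtV$ is a finite dimensional smooth manifold on which $G$ acts smoothly and properly with finite isotropy groups. The bundle $\wt E$ and its section are smooth and equivariant, and $\wt\sigma^{-1}(0)=\wtM$. Thus $(\wtV,\wt E,\wt\sigma)$ is a $G$-equivariant virtual system for $\wtM$.
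\item Its quotient by $G$ is presented by a finite dimensional proper \'etale groupoid $\cV$ with a vector bundle $\bE$ and a section $\sigma$, whose zero set has orbit space $\cM$. Thus $(\cV,\bE,\sigma)$ is a virtual orbifold system for $\cM$. Its virtual dimension is
\[
d=\dim\cV-\operatorname{rank}_\R\bE=\dim X+2c_1(A)-6 .
\]
\end{enumerate}
\end{thmA}

This is \cite[Theorem D]{CLW}, with the added conclusion that the system has a single chart. The invariant is then an ordinary integral over an orbifold.

\begin{thmB}
Both $\cV$ and $\bE$ are canonically oriented, and $\bE$ has a compactly supported virtual Euler form $\theta$. For $a\in H^d(\cB,\R)$, let $\alpha$ be a closed form on $\cV$ representing the pull-back of $a$. Then $\Phi(a)=\int_\cV\theta\wedge\alpha$ does not depend on any choice made in the construction.
\end{thmB}

The closest earlier work is the construction of global Kuranishi charts by Abouzaid--McLean--Smith \cite{AMS1,AMS2} and Hirschi--Swaminathan \cite{HS}, which builds on \cite{Sie}; see also Li--Sheng \cite{LS}. Those papers treat the harder case of nodal curves, which we do not consider. Even for smooth spheres, their method polarizes $X$, frames each curve by holomorphic sections of a line bundle, works over a moduli space of maps to projective space, and passes to a compact group. From it we borrow the idea of an increasing sequence of equivariant finite dimensional perturbations with dense union \cite{AMS2}. Our weight is a relative of the Gram matrix in \cite{AMS1}, and obtaining a metric from such a matrix is familiar from \cite{Don}. The new point is the pair of formulas \eqref{weight} and \eqref{equation}. They are equivariant for the non-compact group $G$ itself, so the domain never has to be framed, marked or put in a gauge.

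Some other ingredients have precedents as well. Liu proved properness of the action on maps of higher Sobolev regularity \cite{Liu1}, and used products of forms on $\Sigma$ with vector fields on $X$ to extend sections from local slices \cite{Liu2}. Lemma \ref{smooth} is an instance of the classical principle that continuous Lie group actions by diffeomorphisms are smooth in finite dimensions; see \cite{CM}. We prove it directly, by the change of variables that also underlies \cite[Lemma 4.2]{CLW}. Integration against a Thom form follows \cite{Ruan}.

The paper is organised as follows. Section \ref{sec2} fixes the definitions. Section \ref{sec3} contains the analysis. In Section \ref{sec4} we deduce Theorems A and B. The last subsection, which is not needed for these theorems, recovers the slice theorem and the local virtual neighborhoods of \cite[Theorems B and C]{CLW}. The abstract patching result \cite[Theorem A]{CLW} is neither used nor reproved, and we do not compare our integral with the patched one.

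\section{Fredholm systems and virtual systems}\label{sec2}

\subsection{The Fredholm system}
The following standard facts describe the system $(\wtB,\wtE,\dbar_J)$; see \cite[\S3.1 and Appendices B, C]{MS}.
\begin{enumerate}
\item[(F1)] $\wtB$ is a smooth submanifold of the separable Banach space $W^{1,p}(\Sigma,\R^m)$. The bundle $\wtE$ is a smooth complex Banach bundle, and $\dbar_J$ is a smooth section. Composition with a smooth map on the target is a smooth operation on $W^{1,p}$-maps.
\item[(F2)] The action $g\cdot u=u\circ g^{-1}$ on $W^{1,p}(\Sigma,\R^m)$ is continuous. Each individual $g\in G$ acts on $\wtE\to\wtB$ by a smooth bundle automorphism which preserves $\dbar_J$.
\item[(F3)] Fix a $J$-linear connection $\nabla$ on $TX$; it induces one on $\wtE$. The operator $L_uw=(\nabla w)^{0,1}$ from $T_u\wtB$ to $\wtE_u$ is complex linear, continuous in $u$, and Fredholm of real index $\dim X+2c_1(A)$. The covariant derivative $D_u$ of $\dbar_J$ at $u$ differs from $L_u$ by a compact operator.
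\end{enumerate}

\subsection{Virtual systems and global stabilizations}
A virtual system in the sense of \cite[\S3]{CLW} is a family of triples $(\cV_I,\bE_I,\sigma_I)$ indexed by the subsets $I\subset\{1,\dots,n\}$. Each triple consists of a finite dimensional manifold, a vector bundle and a section, and there are coherent patching data for $I\subset I'$. The equivariant version uses smooth $G$-manifolds, and the orbifold version uses proper \'etale groupoids. Take $n=1$ and, as in \cite{CLW}, $\cV_\emptyset=\emptyset$. Then there is nothing to patch and the coherence conditions are vacuous. So a single triple is a virtual system.

\begin{definition}\label{stab}
A \emph{global stabilization} is a finite dimensional complex representation $H$ of the real Lie group $G$, together with a smooth, equivariant, complex linear bundle map $\lambda:\wtB\times H\to\wtE$, such that:
\begin{enumerate}
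\item[(a)] for each $e\in H$, the covariant derivative of the section $u\mapsto\lambda_u(e)$ is a compact operator at every point;
\item[(b)] $D_u+\lambda_u:T_u\wtB\oplus H\to\wtE_u$ is surjective for every $u\in\wtM$.
\end{enumerate}
\end{definition}

\section{Analytical foundation}\label{sec3}

\subsection{The weight and properness of the action}

\begin{lemma}\label{rho}
The weight $\rho_u$ is a polynomial of bidegree $(2,2)$ which is positive on $\C^2\setminus\{0\}$. Its coefficients are smooth functions of $u\in\wtB$, and
\begin{equation}\label{cov}
\rho_{g\cdot u}(gz)=\rho_u(z)\qquad\text{for all }g\in SL(2,\C).
\end{equation}
\end{lemma}

\begin{proof}
The vector field $\xi_z$ is a holomorphic quadratic function of $z$, so $|\xi_z|^2$ has bidegree $(2,2)$. Each coefficient of $\rho_u$ has the form $\int f|du|^4\dvol$ with $f\in C^\infty(\Sigma,\C)$. Since $p\geq4$, this is a continuous quartic polynomial on $W^{1,p}(\Sigma,\R^m)$, and so it is smooth. For $z\neq0$ the field $\xi_z$ vanishes only at $[z]$, and $u$ is not constant because $A\neq0$. Hence $\rho_u(z)>0$.

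If the metric on $\Sigma$ is multiplied by a positive function $h$, the three factors $|\xi_z|^2$, $|du|^4$ and $\dvol$ are multiplied by $h$, $h^{-2}$ and $h$. So the integrand depends only on the conformal structure, which $g$ preserves. Moreover $g_*\xi_z=\xi_{gz}$, because $\det(z,g^{-1}y)\,gz=\det(gz,y)\,gz$. Changing variables by $g$ gives \eqref{cov}.
\end{proof}

\begin{corollary}\label{proper}
The action of $G$ on $\wtB$ is proper and has finite isotropy groups.
\end{corollary}

\begin{proof}
Suppose that $u_k$ and $g_k\cdot u_k$ both converge in $\wtB$, with $g_k\in SL(2,\C)$. By Lemma \ref{rho} there are constants $c,C>0$ such that, for all $k$ and $z$,
\[
c|g_kz|^4\leq\rho_{g_k\cdot u_k}(g_kz)=\rho_{u_k}(z)\leq C|z|^4 .
\]
So $g_k$ is bounded and has a convergent subsequence. This is properness.

In particular the isotropy group of $u$ is a compact Lie group. If it were infinite, it would contain a circle, which is conjugate in $G$ to the rotations about an axis. Then $u$ would factor through the orbit space of this circle, an interval, contradicting $A\neq0$.
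\end{proof}

\subsection{Global obstruction spaces}
The group $SL(2,\C)$ acts on $H_N$ by $(g\cdot e)(z)=e(g^{-1}z)$. The total degree is even, so this is a representation of $G$.

\begin{proposition}\label{exist}
For all sufficiently large $N$, the pair $(H_N,\lambda^N)$ is a global stabilization.
\end{proposition}

\begin{proof}
\emph{Equivariance and smoothness.} Consider the $\C^m$-valued $(0,1)$-form
\[
\beta(\rho_u,e)=\rho_u(z)^{-N}e(z)\,\overline{\det(z,dz)}
\]
on $\C^2\setminus\{0\}$. It vanishes along the fibers of the projection to $\Sigma$. Under $z\mapsto tz$ it is multiplied by $|t|^{-4N}t^{2N}\bar t^{\,2N-2}\bar t^{\,2}=1$. So it descends to $\Sigma$, and $\lambda^N_u(e)=(\pi\circ u)\beta(\rho_u,e)$ lies in $\wtE_u$. The map $\lambda^N$ is equivariant by \eqref{cov} and the invariance of $\det(z,dz)$. The form $\beta$ depends smoothly on the finite dimensional parameter $(\rho_u,e)$, so $\lambda^N$ is smooth by (F1) and Lemma \ref{rho}.

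\emph{Condition (a).} The derivative in the direction $w\in T_u\wtB$ has two terms. The term $(\nabla_w\pi)\beta$ factors through the compact inclusion $W^{1,p}\subset C^0$. The term coming from the variation of $\rho_u$ has finite rank.

\emph{Density.} Fix $u$. For a polynomial $f$ of bidegree $(2k,2k)$, the quotient $f/\rho_u^k$ is a function on $\Sigma$, and
\begin{equation}\label{module}
(f/\rho_u^k)\,\lambda^N_u(e)=\lambda^{N+k}_u(fe).
\end{equation}
Taking $f=\rho_u$ shows that the spaces $\im\lambda^N_u$ increase with $N$. Let $F$ be their union. The functions $f/\rho_u^k$ form a unital algebra which is closed under conjugation. It separates points, since $|\det(y,z)|^4/\rho_u(z)$ vanishes only at $[z]=[y]$. By the Stone--Weierstrass theorem it is dense in $C^0(\Sigma,\C)$. So by \eqref{module}, the uniform closure of $F$ is a module over $C^0(\Sigma,\C)$. The sections in $\im\lambda^1_u$ span every fiber of $\Lambda^{0,1}T^*\Sigma\otimes_\C u^*TX$, because each $\pi_x$ is onto. Hence this module contains all continuous sections, and $F$ is dense in $\wtE_u$.

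\emph{Condition (b).} Let $O_N$ be the set of $u\in\wtM$ at which $D_u+\lambda^N_u$ is surjective. These sets are open and increasing, and they are $G$-invariant by (F2). They cover $\wtM$, since the dense subspace $F$ maps onto the finite dimensional cokernel of $D_u$. As $\wtM/G$ is compact, $O_N=\wtM$ for all large $N$.
\end{proof}

\subsection{Smoothness of the action in finite dimensions}

\begin{lemma}\label{smooth}
Let $H$ be a finite dimensional representation of $G$, and let $V\subset\wtB\times H$ be a $G$-invariant, finite dimensional, embedded smooth submanifold. Then the action $G\times V\to V$ is smooth.
\end{lemma}

\begin{proof}
For $\phi\in C^\infty(\Sigma,\R^m)$, put $\ell_\phi(u)=\int_\Sigma\langle u,\phi\rangle\dvol$. Then
\[
\ell_\phi(g\cdot u)=\int_\Sigma\langle u,\phi\circ g\rangle\operatorname{Jac}(g)\,\dvol .
\]
The right side is smooth in $(g,u)$, since $g$ now enters only through smooth functions. The functionals $\ell_\phi$, together with the linear functionals on $H$, separate the points of $W^{1,p}(\Sigma,\R^m)\oplus H$. So at any point of $V$, some $\dim V$ of them restrict to a basis of the cotangent space, and hence to local coordinates on $V$. The action is continuous by (F2), and we have just seen that its components in these coordinates are smooth.
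\end{proof}

As a consequence, the evaluation map $V\times\Sigma\to X$ is smooth, and in particular $V$ consists of smooth maps. Indeed, evaluation at a fixed point $x_0$ is smooth on $\wtB$, we have $u(gx_0)=(g^{-1}\cdot u)(x_0)$, and $g\mapsto gx_0$ is a surjective submersion.

\section{The virtual system and genus zero Gromov--Witten invariants}\label{sec4}

\subsection{The virtual system}
Given a global stabilization $(H,\lambda)$, put $\Xi(u,e)=\dbar_Ju+\lambda_u(e)$ and
\[
\wtV=\{(u,e)\in\wtB\times H\mid \Xi(u,e)=0\text{ and }D\Xi\text{ is surjective at }(u,e)\}.
\]
Let $\wt E=\wtV\times H$ and $\wt\sigma(u,e)=e$. By Proposition \ref{exist}, Theorem A is a case of the following statement.

\begin{theorem}\label{main}
Assertions (1) and (2) of Theorem A hold for every global stabilization.
\end{theorem}

\begin{proof}
(1) By (F3) and condition (a), $D\Xi$ is a compact perturbation of $L(w,\dot e)=L_uw$. So it is Fredholm of index $\dim X+2c_1(A)+\dim_\R H$. Surjectivity is an open condition, and the implicit function theorem makes $\wtV$ an embedded smooth submanifold of this dimension. At a zero of $\Xi$ the linearization does not depend on the connection, so $\wtV$ is $G$-invariant by (F2). The action on $\wtV$ is smooth by Lemma \ref{smooth}. It is proper with finite isotropy groups by Corollary \ref{proper}. The bundle $\wt E$ and the section $\wt\sigma$ are then plainly smooth and equivariant. At a point $(u,0)$ with $u\in\wtM$ we have $D\Xi=D_u+\lambda_u$. Hence $\wt\sigma^{-1}(0)=\wtM\times\{0\}$ by condition (b).

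(2) This is now a finite dimensional matter. The isotropy groups are finite, so through each point of $\wtV$ there is a small disc $Z$ of codimension $6$ for which $G\times Z\to\wtV$ is a local diffeomorphism. Countably many such discs meet all orbits. Let $\cV^0$ be their disjoint union, and let
\[
\cV^1=\{(x,g,y)\in\cV^0\times G\times\cV^0\mid g\cdot x=y\text{ in }\wtV\}.
\]
The target map $(x,g,y)\mapsto y$ is a pull-back of the local diffeomorphism $G\times\cV^0\to\wtV$. So $\cV^1$ is a manifold and the target map is a local diffeomorphism. By inversion, so is the source map. The groupoid $\cV=(\cV^1\rightrightarrows\cV^0)$ is proper because the action is, and its orbit space is $\wtV/G$. The triple $(\wtV,\wt E,\wt\sigma)$ restricts to a triple $(\cV,\bE,\sigma)$. The zero set of $\sigma$ has orbit space $\wtM/G=\cM$, and $\dim\cV-\dim_\R H=d$.
\end{proof}

\subsection{Integration and invariants}
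We prove Theorem B for an arbitrary global stabilization, and show that all global stabilizations give the same $\Phi$. We use the usual calculus on finite dimensional orbifolds: partitions of unity, Thom forms, Stokes' formula, and the identification of de Rham cohomology with the real cohomology of the orbit space; see \cite[Chapter 2]{ALR}.

\begin{proof}[Proof of Theorem B]
\emph{Orientation.} The bundle $\bE$ is complex. To orient $\wtV$ we use the standard deformation to a complex linear operator, as in \cite{MS}. At $v=(u,e)\in\wtV$, the operators $P_s=(1-s)L+sD\Xi$, $0\leq s\leq1$, are Fredholm. Choose a finite dimensional complex subspace $W\subset\wtE_u$ such that every
\[
P_s+\mathrm{Id}:T_u\wtB\oplus H\oplus W\longrightarrow\wtE_u
\]
is surjective. The kernels $K_s$ form a vector bundle over $[0,1]$, which is oriented because $K_0$ is complex. The exact sequence
\[
0\to T_v\wtV\to K_1\to W\to0
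\]
then orients $T_v\wtV$. Enlarging $W$ to $W'$ extends each $K_s$ by $W'/W$, complex linearly at $s=0$, so the result does not depend on $W$. In a local complex trivialization of $\wtE$ the same $W$ works at nearby points, so the orientation is continuous. It does not depend on $\nabla$, since the connections form an affine space. The connected group $G$ preserves it. Together with the complex orientation of $G$, it orients $\cV$.

\emph{The virtual Euler form.} The space $Y=\wtV/G$ is locally compact and Hausdorff. Choose a metric on $\bE$ and an open set $U\supset\cM$ in $Y$ with compact closure. On the compact set $\partial U$ we have $|\sigma|>\epsilon$ for some $\epsilon>0$. Let $\Theta$ be a Thom form of $\bE$ supported in the $\epsilon$-disc bundle. Then $\sigma^*\Theta|_U$ has compact support in $U$. Let $\theta$ be its extension by zero. The class of $\theta$ in $H^*_c(Y,\R)$ is the image of the pulled-back Thom class in $H^*(Y,Y\setminus\cM;\R)$. So by Stokes' formula, $\Phi(a)$ does not depend on the metric, $U$, $\Theta$ or $\alpha$. It is also unchanged if $\wtV$ is replaced by an invariant open neighborhood of $\wtM$.

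\emph{Independence of the stabilization.} The direct sum $(H_0\oplus H_1,\lambda^0+\lambda^1)$ of two global stabilizations is another one. By symmetry it suffices to compare it with $(H_0,\lambda^0)$. We use the subscript $0$ for the data of the latter, and write $\wt\sigma=(\wt\sigma_0,\wt\sigma_1)$ for the section of the sum.

At a zero $(u,e_0,0)$ of $\Xi$, the operator $D\Xi_0$ is surjective if and only if both $D\Xi$ and $d\wt\sigma_1:\ker D\Xi\to H_1$ are surjective. Replace $\wtV$ by the invariant open set on which $\wt\sigma_1$ is a submersion. This set contains $\wtM$, and now $\wtV_0=\wt\sigma_1^{-1}(0)$. At a point of $\wtV_0$, use the same $W$ to orient both manifolds. This gives exact sequences $0\to K_{0,s}\to K_s\to H_1\to0$, complex linear at $s=0$. So the normal bundle of $\wtV_0$ receives the complex orientation of $H_1$.

Take $\Theta=\Theta_0\wedge\Theta_1$, where the two Thom forms are supported close enough to the zero sections. Then
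\[
\Phi(a)=\int_U\sigma_1^*\Theta_1\wedge\sigma_0^*\Theta_0\wedge\alpha .
\]
Rescale $\Theta_1$ along the fibers so that its support shrinks to the zero section. The integral does not change, and the integrands are supported in a fixed compact subset of $U$. Since $\sigma_1$ is transverse to zero, $\sigma_1^*\Theta_1$ converges as a current to integration over $\cV_0$. In the limit,
\[
\Phi(a)=\int_{\cV_0\cap U}\sigma_0^*\Theta_0\wedge\alpha=\Phi_0(a).\qedhere
\]
\end{proof}

If $\dbar_J$ is transversal, then $H=0$ is a global stabilization, and $\Phi(a)$ is the integral of $a$ over the compact orbifold $\cM$.

\subsection{Slices and local virtual neighborhoods}
For completeness we recover the local statements \cite[Theorems B and C]{CLW}. Here $\exp$ is the pointwise exponential map of $X$. By Lemma \ref{rho}, the formula $\gamma_u=|\det(z,dz)|^2/\rho_u(z)$ defines a metric on $\Sigma$ which depends smoothly and equivariantly on $u$. Using it on the domain gives $G$-invariant $L^2$ and $W^{1,p}$ norms on $T\wtB$.

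\begin{proposition}
Let $u_0\in\wtB$ be a smooth map with isotropy group $\Gamma$ and orbit $\cO$.
\begin{enumerate}
\item $\cO$ is a smooth submanifold, and $T\cO$ has a smooth $G$-invariant complement $\cN$ in $T\wtB|_\cO$.
\item For small $\epsilon$, the map $\exp$ is an equivariant diffeomorphism from the $\epsilon$-ball bundle $\cN^\epsilon$ onto an invariant open set $\cT\subset\wtB$. The slice $\cS=\exp(\cN^\epsilon_{u_0})$ is $\Gamma$-invariant, and $\cS/\Gamma\to\cT/G$ is a homeomorphism.
\item The triple $(\wtV,\wt E,\wt\sigma)$ restricts over $\cT$ to a smooth $G$-equivariant virtual neighborhood of $\wtM\cap\cT$, and over $\cS$ to a smooth $\Gamma$-equivariant one of $\wtM\cap\cS$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The orbit map is smooth because $u_0$ is. By Corollary \ref{proper} it induces a proper injective immersion of $G/\Gamma$. The space $T_u\cO$ consists of the sections $du(\xi)$, with $\xi$ a holomorphic vector field. Let $\cN_u$ be its $L^2$-orthogonal complement. Then $\cN$ is invariant. It is smooth, being the kernel of the smooth surjective bundle map $w\mapsto\big(\xi\mapsto\int\langle w,du(\xi)\rangle\dvol_{\gamma_u}\big)$.

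(2) By the inverse function theorem, $\exp:\cN\to\wtB$ is a diffeomorphism near $0\in\cN_{u_0}$. By equivariance it is a local diffeomorphism on $\cN^\epsilon$ for small $\epsilon$. Suppose that it is injective for no $\epsilon$. Then there are $w_k,w_k'\to0$ in $\cN_{u_0}$ and $g_k\in G$ with $g_k\cdot w'_k\neq w_k$ and $g_k\cdot\exp w_k'=\exp w_k$. By properness, a subsequence of $g_k$ converges to an element of $\Gamma$. So $g_k\cdot w_k'$ also tends to $0\in\cN_{u_0}$, contradicting local injectivity. Finally $\cT/G\cong\cN^\epsilon/G\cong\cN^\epsilon_{u_0}/\Gamma$.

(3) The first claim is immediate from Theorem \ref{main}. The projection $\cT\cong\cN^\epsilon\to\cO$ gives a smooth equivariant map from $\wtV\cap(\cT\times H)$ to the homogeneous space $\cO$. Such a map is a submersion, so its fiber $\wtV\cap(\cS\times H)$ over $u_0$ is a smooth $\Gamma$-manifold.
\end{proof}

\end{document}
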